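\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\nablasym}{\nabla_{\mathrm{sym}}}
\newcommand{\zb}{{\bar z}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}
\parskip\medskipamount

\title{A short proof of the regularity estimates\\ for a planar Stokes droplet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

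\begin{abstract}
A planar drop of viscous fluid moves under its own surface tension according to the quasi-steady Stokes equations. Kampschulte, Niinikoski and Schwarzacher proved that its uniform ball radius, the tangential derivative of its curvature and the third derivatives of its velocity remain controlled for a time that depends only on the viscosity and the initial geometry.

We give a short, self-contained proof. It rests on one Green formula for bianalytic functions, and needs no Korn inequality, no Poincar\'e inequality on the domain and no moving frame in the bulk. For small initial radius $r_0$ the guaranteed time improves from order $r_0^{27}$ to order $r_0^3$. The H\"older exponent of the radius improves from $1/3$ to $1/2$.
\end{abstract}

\section{Introduction}

The slow motion of a viscous drop under surface tension is one of the basic free boundary problems of fluid mechanics. In the plane it has long been studied through holomorphic functions and conformal maps, see Hopper~\cite{Hopper} and Richardson~\cite{Richardson} for explicit solutions and Prokert~\cite{Prokert} for existence. Well-posedness in Sobolev spaces was shown by G\"unther and Prokert~\cite{GP} for drops and by Matioc and Prokert~\cite{MP} for graphs.

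A different question is how long a drop stays regular in terms of a few geometric quantities, with constants that involve no reference domain. Kampschulte, Niinikoski and Schwarzacher answered it in~\cite[Theorem~1.1]{KNS}, and theirs is the only proof of that result known to us. They expand the derivatives of the velocity up to third order in a moving frame and estimate five families of remainders. This requires Korn, Poincar\'e and interpolation inequalities with explicit dependence on the domain. A Campanato type argument for the curvature and the normal then controls the geometry. The purpose of this paper is to prove the theorem without these steps.

{\bf The setting:} Let $\Omega_t\subset\R^2$ be bounded connected open sets, possibly with holes. The boundary $\Gamma_t$ has outer normal $\nu$, tangent $\tau$, curvature $\kappa$ and normal velocity $v$. For a viscosity $\vartheta>0$, the velocity $u$ and the pressure $p$ solve
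\begin{equation}\label{eq:main}
\left\{\begin{aligned}
\vartheta\Delta u&=\nabla p, & \diver u&=0 &&\text{in }\Omega_t,\\
[pI-2\vartheta\nablasym u]\nu&=\kappa\nu, & v&=\langle u,\nu\rangle &&\text{on }\Gamma_t.
\end{aligned}\right.
\end{equation}
A domain satisfies the \emph{uniform ball condition} with radius $r$ if for every boundary point $x$ the open disc $B_r(x-r\nu(x))$ lies in the domain and $B_r(x+r\nu(x))$ lies in its complement. We write $r_t$ for the largest such radius for $\Omega_t$, $P_t$ for the length of $\Gamma_t$, and
\[
E_t=\|\partial_\tau\kappa\|_{L^2(\Gamma_t)}^2 .
\]

\begin{thm}\label{thm:main}
There are absolute constants $c_*,c,C>0$ with the following property. Let $(\Omega_t,u,p)_{t\in[0,T)}$ be a $C^3$-regular solution of \eqref{eq:main} (Definition~\ref{def:sol}), and put
\[
L=P_0+r_0^4E_0,\qquad T^*=c_*\,\vartheta\,r_0^3/L^2 .
\]
Then for all $0\le s,t<\min\{T,T^*\}$,
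\begin{gather}
|r_t-r_s|\le\frac{r_0}4\Big(\frac{|t-s|}{T^*}\Big)^{1/2},\qquad\text{in particular}\quad r_t\ge\frac34r_0,\label{main:r}\\
E_t+c\,\vartheta\int_0^t\|\nabla^3u\|_{L^2(\Omega_\sigma)}^2\dd\sigma\le E_0+\frac{t}{r_0^3\,T^*},\label{main:E}\\
\vartheta\|u\|_{L^\infty(\Omega_t)}\le C\frac{L^2}{r_0^2},\qquad
\vartheta\|\nabla^ku\|_{L^2(\Omega_t)}\le C\frac{L^{3-k}}{r_0^2}\quad(k=0,1,2).\label{main:u}
\end{gather}
\end{thm}

This contains \cite[Theorem~1.1]{KNS}, where the time is $c(P_0,E_0)\vartheta\min\{r_0^{17},r_0^{27}\}$ and the bound for $|r_t-r_s|$ is $C(P_0,E_0)r_0^{-8}(|t-s|/\vartheta)^{1/3}$. Subsection~\ref{ssec:compare} recovers each assertion in its original form.

The idea is as follows. Pressure and vorticity form a holomorphic function $f$, and the strain is a function $h$ with $h_{\zb\zb}=0$, that is, a \emph{bianalytic} function. The boundary integral of a bianalytic function against $\nu^k$, $k\ge2$, is of lower order (Lemma~\ref{lem:green}). We differentiate the stress condition once along the boundary and test it with $\tau f_z$ and with $\tau^2f_{zz}$. In both cases the terms containing second derivatives of $u$ split into one square and integrals of this lower order kind. The first test bounds the rate of change of the curvature in $L^2$. The second gives the dissipation of $E_t$. Finally $1/r_t$ is the Lipschitz constant of the normal, and this constant is stable under perturbation.

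The choice of the energy $E_t$ and the plan of controlling it together with $r_t$ are taken from~\cite{KNS}. The complex form of the equations is classical~\cite{Mus,Hopper,Richardson}. Lemma~\ref{lem:green} is a form of Green's formula for $\partial_\zb^2$. The first test yields an estimate of Rellich type, and such estimates for the Stokes system appear in~\cite{FKV,MP}. The description of the radius by the Lipschitz constant of the normal is known, see~\cite{LP}. Lemma~\ref{lem:stable} is a variant of Federer's stability theorem for the reach~\cite[Theorem~4.19]{Federer}, and a related two-point quotient is followed along a geometric flow in~\cite{JN}. We prove what we need of all these.

Section~\ref{sec:prelim} collects the facts about a fixed domain, and Section~\ref{sec:sol} puts the equations in complex form. The two tests are carried out in Sections~\ref{sec:second} and~\ref{sec:third}. Section~\ref{sec:uniform} proves Theorem~\ref{thm:main}.

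\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The letters $c,C$ denote positive absolute constants, and $O(X)$ is a quantity of modulus at most $CX$. In this section $\Omega$ is a bounded connected open set of class $C^2$, with boundary $\Gamma$, perimeter $P$ and maximal uniform ball radius $r$. By the isoperimetric inequality $|\Omega|\le P^2$ and $2\pi r\le P$. Integrals over $\Omega$ and $\Gamma$ are taken with respect to area and length, and $\|\cdot\|_\Omega$, $\|\cdot\|_\Gamma$ are the $L^2$-norms. The norm $\|\cdot\|_\infty$ is the supremum over $\Gamma$.

We identify $\R^2$ with $\C$ and write $w_z=\frac12(\partial_1-i\partial_2)w$ and $w_\zb=\frac12(\partial_1+i\partial_2)w$. The tangent is $\tau=i\nu$. \emph{A prime always means the arclength derivative along the boundary.} Thus
\begin{equation}\label{eq:basic}
w'=\tau w_z+\bar\tau w_\zb,\qquad \nu'=\kappa\tau,\qquad \tau'=i\kappa\tau,\qquad
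\int_\Gamma\nu w=2\int_\Omega w_\zb ,
\end{equation}
the last identity being the divergence theorem.

\subsection{Uniform ball condition and signed distance}

For a function $w$ on $\Gamma$ let $\Lip w=\sup_{x\ne y}|w(x)-w(y)|/|x-y|$, with the Euclidean distance.

\begin{lemma}[Radius and normal]\label{lem:lip}
We have $1/r=\Lip\nu$. In particular $|\kappa|\le1/r$.
\end{lemma}

\begin{proof}
The outer disc at one boundary point is disjoint from the inner disc at any other. So $|x-y\pm r(\nu(x)+\nu(y))|\ge2r$ for both signs. Adding the squares gives
\[
|x-y|^2\ge r^2\big(4-|\nu(x)+\nu(y)|^2\big)=r^2|\nu(x)-\nu(y)|^2 .
\]
Conversely, suppose that on one side of some $x\in\Gamma$ the largest open tangent disc $B$ missing $\Gamma$ has radius $a<1/\Lip\nu$. Since $|\kappa(x)|<1/a$, all slightly larger tangent discs miss a fixed neighborhood of $x$ in $\Gamma$. They do meet $\Gamma$, so by compactness $\partial B$ touches $\Gamma$ at some $y\ne x$. As $B$ lies in $\Omega$ or in its complement, $\nu$ is the outer normal of $B$ at both points or the inner normal at both. Hence $|\nu(x)-\nu(y)|=|x-y|/a$, a contradiction.
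\end{proof}

\emph{For the rest of this section we assume $r\ge1/2$.} Then $|\kappa|\le2$, so each component of $\Gamma$ has length at least $\pi$. Comparing $|w|^2$ with its mean on a component gives
\begin{equation}\label{eq:sup}
\|w\|_\infty^2\le\|w\|_\Gamma^2+2\|w\|_\Gamma\|w'\|_\Gamma\qquad\text{for }w\in C^1(\Gamma).
\end{equation}

The map $(x,\sigma)\mapsto x+\sigma\nu(x)$ is injective on $\Gamma\times(-\frac12,\frac12)$, with Jacobian $1+\sigma\kappa>0$. Its inverse consists of the nearest point projection $\Pi$ and the signed distance $d$, and $\nabla d=\nu\circ\Pi$. So the strip $\{|d|<\frac14\}$ has area at most $P$, and on it $\Pi$ is $C^1$ and $d$ is $C^2$, with $|\nabla\Pi|+|\nabla^2d|\le C$. Fix $\chi\in C_c^\infty(-\frac14,\frac14)$ equal to $1$ near $0$, and set
\[
\rho=\chi(d)\,d,\qquad N=\nabla\rho=2\rho_\zb .
\]
Then $\rho=0$ and $N=\nu$ on $\Gamma$, while $|N|+|\nabla N|\le C$ and $\|\nabla N\|_\Omega^2\le CP$. The divergence theorem for $|w|^2N$ gives
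\begin{equation}\label{eq:trace}
\|w\|_\Gamma^2\le C\|w\|_\Omega\big(\|w\|_\Omega+\|\nabla w\|_\Omega\big)\qquad\text{for }w\in C^1(\overline\Omega).
\end{equation}

\begin{lemma}[Stability of the radius]\label{lem:stable}
Let $\widetilde\Omega$ be another bounded $C^2$ domain and $\Phi:\Gamma\to\widetilde\Gamma$ an orientation preserving $C^1$ diffeomorphism. If
\[
\eta:=\|\Phi-\id\|_\infty+\|\Phi'-\tau\|_\infty+\|\tilde\kappa\circ\Phi-\kappa\|_\infty\le c,
\]
then $|1/\tilde r-1/r|\le C\eta$.
\end{lemma}

\begin{proof}
A function $w\in C^1(\Gamma)$ extends to the plane as $\chi(d)\,w\circ\Pi$, so $\Lip w\le C(\|w\|_\infty+\|w'\|_\infty)$. We have $\tilde\nu\circ\Phi=-i\Phi'/|\Phi'|$ and $(\tilde\nu\circ\Phi)'=(\tilde\kappa\circ\Phi)\Phi'$. Hence both $\Phi-\id$ and $\tilde\nu\circ\Phi-\nu$ have Lipschitz constant at most $C\eta$. Since $\Lip\nu\le2$, it follows that
\[
\frac{|\tilde\nu(\Phi(x))-\tilde\nu(\Phi(y))|}{|\Phi(x)-\Phi(y)|}=\frac{|\nu(x)-\nu(y)|}{|x-y|}+O(\eta).
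\]
Take the supremum and apply Lemma~\ref{lem:lip}.
\end{proof}

\subsection{Integral identities and inequalities}

For $w\in C^1(\Gamma;\C)$ let
\[
J(w)=\int_\Gamma\re w\,(\im w)'=\frac12\im\int_\Gamma\bar w\,w'
\]
be the signed area enclosed by $w$. If $w\in C^1(\overline\Omega;\C)$, then by Green's theorem $J(w)$ is the integral over $\Omega$ of the Jacobian $|w_z|^2-|w_\zb|^2$. Together with $\tau'=i\kappa\tau$ this gives the \emph{area formula}
\begin{equation}\label{eq:area}
J(\tau^kw)=\|w_z\|_\Omega^2-\|w_\zb\|_\Omega^2+\frac k2\int_\Gamma\kappa|w|^2\qquad(k=0,1,2,\dots).
\end{equation}

The next identity is the source of the cancellations in the proof. Its point is that the derivative of $\psi$ appears only with the weight $\rho$.

\begin{lemma}[Green formula for bianalytic functions]\label{lem:green}
Let $\psi\in C^\infty(\Omega;\C)$ satisfy $\psi_{\zb\zb}=0$, with $\psi$ and $\psi_\zb$ continuous up to $\Gamma$. Then for every integer $k\ge2$,
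\[
\int_\Gamma\nu^k\psi=2\int_\Omega\Big((N^{k-1})_\zb\,\psi-2(N^{k-2})_\zb\,\rho\,\psi_\zb\Big).
\]
\end{lemma}

\begin{proof}
The function $w=N^{k-1}\psi-2N^{k-2}\rho\,\psi_\zb$ equals $\nu^{k-1}\psi$ on $\Gamma$. Because $2\rho_\zb=N$, the two terms $\pm N^{k-1}\psi_\zb$ in $w_\zb$ cancel, and $w_\zb$ is the integrand on the right. Apply the divergence theorem on $\{d<-\varepsilon\}$ and let $\varepsilon\to0$.
\end{proof}

The rigid part of the motion will be controlled by two bounds with absolute constants.

\begin{lemma}[Oscillation]\label{lem:osc}
Let $f\in C^1(\overline\Omega;\C)$ be holomorphic in $\Omega$ and let $w\in C^2(\overline\Omega;\C)$. For $x,y\in\Omega$,
\[
|\im f(x)-\im f(y)|\le\int_\Gamma|f'|,\qquad
|w(x)-w(y)|\le2\int_\Gamma|\nabla w|+\int_\Omega|\nabla^2w| .
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is not constant. By the open mapping theorem, the maximum of $\re f$ over a level set of $\im f$ in $\overline\Omega$ is attained on $\Gamma$. So the interval $(\im f)(\overline\Omega)$ equals $(\im f)(\Gamma)$, which has measure at most $\int_\Gamma|f'|$.

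For the second bound, walk along the segment $S$ from $x$ to $y$. On meeting a component of $\Gamma$, follow it to its last intersection with $S$, and then continue along $S$. Each component is a Jordan curve with $\Omega$ on one side, so this path stays in $\overline\Omega$. It uses each component at most once. Thus $|w(x)-w(y)|\le\int_\Gamma|\nabla w|+\int_{S\cap\Omega}|\nabla w|$. From each point of $S\cap\Omega$, integrate $\nabla^2w$ perpendicularly to $S$ until $\Gamma$ is reached. Orthogonal projection does not increase length, so $\int_{S\cap\Omega}|\nabla w|\le\int_\Gamma|\nabla w|+\int_\Omega|\nabla^2w|$.
\end{proof}

\section{Concept of solution}\label{sec:sol}

\subsection{Regular solutions and scaling}

We use the notion of solution of \cite[Definition~3.2]{KNS}.

\begin{defi}[Regular solution]\label{def:sol}
A family $(\Omega_t,u,p)_{t\in[0,T)}$ is a \emph{$C^3$-regular solution} if:
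\begin{itemize}
\item[(i)] each $\Omega_t$ is of class $C^3$, and $u(t,\cdot)\in C^3(\overline{\Omega_t})$, $p(t,\cdot)\in C^2(\overline{\Omega_t})$ satisfy the Stokes equations and the stress condition in \eqref{eq:main};
\item[(ii)] $\int_{\Omega_t}u=0$, and the matrix $\int_{\Omega_t}\nabla u$ is symmetric;
\item[(iii)] $\Gamma_t$ moves with normal velocity $\langle u,\nu\rangle$;
\item[(iv)] $u,\nabla u,\nabla^2u,\nabla^3u$ are jointly continuous on $\{(t,x):0\le t<T,\ x\in\overline{\Omega_t}\}$.
\end{itemize}
\end{defi}

As usual, and as in \cite[Appendix~A.2]{KNS}, (iii) means that the boundary is carried along by the fluid. For fixed $s$, the equation $\partial_t\Phi_t=u(t,\Phi_t)$ with $\Phi_s=\id$ thus defines orientation preserving diffeomorphisms $\Phi_t:\Gamma_s\to\Gamma_t$. By (iv) and differentiable dependence on initial values, $t\mapsto\Phi_t$ is $C^1$ with values in $C^3(\Gamma_s)$.

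For $\lambda>0$, the domains $\lambda^{-1}\Omega_{2\vartheta\lambda t}$ with velocity $2\vartheta u(2\vartheta\lambda t,\lambda x)$ and pressure $\lambda p(2\vartheta\lambda t,\lambda x)$ form a solution with viscosity $1/2$. Theorem~\ref{thm:main} is invariant under this change. \emph{Until the end of Section~\ref{sec:third} we therefore take $\vartheta=1/2$ and work at one time at which $r_t\ge1/2$.} We drop the index $t$.

\subsection{The equations in complex form}

Write $u=u_1+iu_2$. Since $\diver u=0$, we have $u_z=i\omega$ with the real function $\omega=\frac12(\partial_1u_2-\partial_2u_1)$. Put
\[
f=p-i\omega,\qquad h=\overline{u_\zb}.
\]
Both belong to $C^2(\overline\Omega)$. For $a\in\C$ we have $[\nabla u]a=i\omega a+\bar h\bar a$ and $[\nablasym u]a=\bar h\bar a$. The equation $\frac12\Delta u=\nabla p$ reads $u_{z\zb}=p_\zb$. It gives $f_\zb=0$, and its conjugate gives $h_\zb=p_z$. So
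\begin{equation}\label{eq:bulk}
f_\zb=0,\qquad h_\zb=\tfrac12f_z\qquad\text{in }\Omega .
\end{equation}
In particular $h-\frac12\bar zf_z$ is holomorphic, so $h$ is smooth in $\Omega$ and bianalytic. From $u_z=\frac12(\bar f-f)$ and $u_\zb=\bar h$ we see that, up to absolute factors,
\begin{equation}\label{eq:equiv}
|\nabla u|\simeq|\omega|+|h|,\qquad|\nabla^2u|\simeq|f_z|+|h_z|,\qquad|\nabla^3u|\simeq|f_{zz}|+|h_{zz}| .
\end{equation}

The stress condition $p\nu-\bar h\bar\nu=\kappa\nu$ says that $e:=\tau^2h$ is real and
\begin{equation}\label{eq:bc}
\kappa=p+e\qquad\text{on }\Gamma .
\end{equation}
We have $f'=\tau f_z$ and $p'=\frac12(f'+\overline{f'})$. By \eqref{eq:basic} and \eqref{eq:bulk}, $e'=2i\kappa e+\tau^3h_z+\frac12f'$. Differentiating \eqref{eq:bc} therefore gives the identity that we shall test:
\begin{equation}\label{eq:dbc}
g:=\kappa'-2i\kappa e=\tfrac12\overline{f'}+\tau f_z+\tau^3h_z\qquad\text{on }\Gamma .
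\end{equation}

Finally $u'=i\omega\tau+\bar h\bar\tau=(e+i\omega)\tau$, so the flow satisfies
\begin{equation}\label{eq:flow}
\partial_t\Phi_t'=\big((e+i\omega)\circ\Phi_t\big)\,\Phi_t' .
\end{equation}
Thus the length element grows at the rate $e$, and the tangent turns with angular velocity $\omega$. The derivative $D_t$ along the flow obeys $D_t(w')=(D_tw)'-ew'$. Applying this to the tangent angle and then to $\kappa$, we get
\begin{equation}\label{eq:Dkappa}
D_t\kappa=\omega'-\kappa e,\qquad D_t(\kappa')=\omega''-(\kappa e)'-e\kappa' .
\end{equation}

\subsection{Gradient flow estimate}

\begin{lemma}\label{lem:energy}
We have $\frac{\dd}{\dd t}P=-2\|h\|_\Omega^2\le0$ and $\|h\|_\Omega^2\le CP$.
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, $\frac{\dd}{\dd t}P=\int_\Gamma e$. Testing the Stokes equation with $u$ and using $\tau'=-\kappa\nu$ gives
\[
2\|h\|_\Omega^2=\|\nablasym u\|_\Omega^2=\int_\Gamma\langle\tau',u\rangle=-\int_\Gamma e=\int_\Gamma\nu^2h=2\int_\Omega N_\zb\,h ,
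\]
where the last step is Lemma~\ref{lem:green}. Hence $\|h\|_\Omega^2\le\|N_\zb\|_\Omega^2\le CP$.
\end{proof}

\section{Second order estimates}\label{sec:second}

Set
\[
M=\|\nabla^2u\|_\Omega,\qquad \Lambda=P+E\ge1 .
\]

\begin{lemma}[Testing the stress condition]\label{lem:test}
Let $\phi\in C(\overline\Omega;\C)$ be holomorphic in $\Omega$ and let $j\in\{1,2\}$. Then
\[
\frac12\int_\Gamma\overline{f'}\,\tau^j\phi=\int_\Gamma g\,\tau^j\phi+O\big(M\|\phi\|_\Omega\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dbc} the two integral terms differ by $\int_\Gamma(\tau^{j+1}f_z\phi+\tau^{j+3}h_z\phi)$. Here $f_z\phi$ is holomorphic, and so is $(h_z\phi)_\zb=\frac12f_{zz}\phi$. Since $\tau=i\nu$, Lemma~\ref{lem:green} bounds the difference by
\[
C\big(\|f_z\|_\Omega+\|h_z\|_\Omega+\|\rho f_{zz}\|_\Omega\big)\|\phi\|_\Omega .
\]
The function $\rho f_z$ vanishes on $\Gamma$, so the area formula gives $\|\rho f_{zz}+\frac12\bar Nf_z\|_\Omega=\|\frac12Nf_z\|_\Omega$. Hence $\|\rho f_{zz}\|_\Omega\le C\|f_z\|_\Omega$, and \eqref{eq:equiv} finishes the proof.
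\end{proof}

\begin{prop}\label{prop:second}
We have
\begin{gather}
M^2+\|f'\|_\Gamma^2+\|e\|_\Gamma^2+\|e'\|_\Gamma^2+\|e\|_\infty^2\le C\Lambda,\label{est:second}\\
\|\omega\|_{L^\infty(\Omega)}\le C\Lambda,\qquad\|u\|_{L^\infty(\Omega)}+\|\nabla u\|_\Omega\le C\Lambda^2,\qquad\|u\|_\Omega\le C\Lambda^3 .\label{est:low}
\end{gather}
\end{prop}

\begin{proof}
Lemma~\ref{lem:test} with $j=1$ and $\phi=f_z$ gives $\frac12\|f'\|_\Gamma^2\le\|g\|_\Gamma\|f'\|_\Gamma+CM^2$. Thus
\begin{equation}\label{est:rellich}
\|f'\|_\Gamma\le C\big(E^{1/2}+\|e\|_\Gamma+M\big).
\end{equation}
Next we apply the area formula to $f$ and to $\tau^2h=e$. As $e$ is real, $J(e)=0$, and we obtain
\begin{equation}\label{eq:M}
\|f_z\|_\Omega^2=-\int_\Gamma p\,\omega',\qquad\|h_z\|_\Omega^2=\frac14\|f_z\|_\Omega^2-\int_\Gamma\kappa e^2 .
\end{equation}
Since $|p|\le2+|e|$ on $\Gamma$ by \eqref{eq:bc}, this implies
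\[
M^2\le C\big(P^{1/2}+\|e\|_\Gamma\big)\|f'\|_\Gamma+C\|e\|_\Gamma^2 .
\]
With \eqref{est:rellich} and Young's inequality we get $M^2\le C(\Lambda+\|e\|_\Gamma^2)$. On the other hand, \eqref{eq:trace} and Lemma~\ref{lem:energy} give $\|e\|_\Gamma^2=\|h\|_\Gamma^2\le C(P+P^{1/2}M)$. Hence $M^2+\|e\|_\Gamma^2\le C\Lambda$. The rest of \eqref{est:second} follows from \eqref{est:rellich}, from $e'=\kappa'-p'$ and from \eqref{eq:sup}.

By Definition~\ref{def:sol}(ii), $\omega$ and $u$ have mean zero, so each is bounded by its oscillation. Lemma~\ref{lem:osc} gives first $|\omega|\le P^{1/2}\|f'\|_\Gamma\le C\Lambda$ and then
\[
|u|\le CP\big(\|\omega\|_\infty+\|e\|_\infty\big)+|\Omega|^{1/2}M\le C\Lambda^2 .
\]
The two $L^2$-bounds follow from $|\Omega|\le P^2$, \eqref{eq:equiv} and Lemma~\ref{lem:energy}.
\end{proof}

\section{The \texorpdfstring{$H^1$}{H1}-curvature estimate}\label{sec:third}

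All error terms in this section are bounded by
\[
R=M^2+\|f'\|_\Gamma^2+\|e\|_\Gamma^2+\|e'\|_\Gamma^2+\|e\|_\infty^2E ,
\]
and $R\le C\Lambda^2$ by \eqref{est:second}.

\begin{prop}\label{prop:third}
We have $\displaystyle\frac{\dd}{\dd t}E+c\|\nabla^3u\|_\Omega^2\le CR\le C\Lambda^2$.
\end{prop}

\begin{proof}
By \eqref{eq:bc}, \eqref{eq:dbc} and $|\kappa|\le2$, each of the functions $f'$, $\kappa'$, $e\kappa'$, $(\kappa e)'$, $g$ and $h_z$ has squared $L^2(\Gamma)$-norm at most $CR$. So the integral over $\Gamma$ of a product of two of them, with a bounded coefficient, is $O(R)$. Put $\mathcal D=-\int_\Gamma\kappa'\omega''$. From \eqref{eq:flow} and \eqref{eq:Dkappa},
\begin{equation}\label{eq:dE}
\frac{\dd}{\dd t}E=\int_\Gamma\Big(2\kappa'D_t(\kappa')+e(\kappa')^2\Big)=-2\mathcal D+O(R).
\end{equation}

\textbf{Step 1: $\mathcal D$ controls $f_{zz}$.} We use Lemma~\ref{lem:test} with $j=2$ and $\phi=f_{zz}$. By the divergence theorem its left side is
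\[
\frac i2\int_\Gamma\nu\,\overline{f_z}\,f_{zz}=i\|f_{zz}\|_\Omega^2 .
\]
On its right side we insert $\tau^2f_{zz}=f''-i\kappa f'$ and integrate by parts once:
\[
\int_\Gamma g\,\tau^2f_{zz}=\int_\Gamma\Big(\kappa'f''+2i(\kappa e)'f'-i\kappa gf'\Big)=\int_\Gamma\kappa'f''+O(R).
\]
Taking imaginary parts gives $\|f_{zz}\|_\Omega^2\le\mathcal D+CR+CM\|f_{zz}\|_\Omega$, and so
\begin{equation}\label{est:fzz}
\|f_{zz}\|_\Omega^2\le2\mathcal D+CR .
\end{equation}

\textbf{Step 2: $\mathcal D$ controls $h_{zz}$.} Splitting \eqref{eq:dbc} into real and imaginary parts, we have
\[
\tau^3h_z=\big(\kappa'-\tfrac32p'\big)+i\big(\tfrac12\omega'-2\kappa e\big).
\]
Since $J(\tau f_z)=J(f')=-\int_\Gamma p'\omega''$, the definition of $J$ gives
\[
J(\tau^3h_z)=-\tfrac12\mathcal D+\tfrac34J(\tau f_z)+O(R).
\]
By the area formula, $J(\tau^3h_z)=\|h_{zz}\|_\Omega^2-\frac14\|f_{zz}\|_\Omega^2+O(R)$ and $J(\tau f_z)=\|f_{zz}\|_\Omega^2+O(R)$. Therefore
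\begin{equation}\label{est:hzz}
\|h_{zz}\|_\Omega^2=\|f_{zz}\|_\Omega^2-\tfrac12\mathcal D+O(R)\le\tfrac32\mathcal D+CR .
\end{equation}

Adding \eqref{est:fzz} and \eqref{est:hzz} and using \eqref{eq:equiv} gives $c\|\nabla^3u\|_\Omega^2\le2\mathcal D+CR$. With \eqref{eq:dE} this is the claim.
\end{proof}

\section{Uniform curvature regularity}\label{sec:uniform}

\subsection{Closing the estimates}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling we may assume $\vartheta=1/2$ and $r_0=1$. Then $L=P_0+E_0\ge2\pi$ and $T^*=c_*/(2L^2)$. We choose $c_*$ small in the course of the proof. Suppose that $t_1<\min\{T,T^*\}$ and
\begin{equation}\label{eq:boot}
r_t\ge\tfrac12,\qquad E_t\le E_0+2\qquad\text{for }0\le t\le t_1 .
\end{equation}
We first prove \eqref{main:r}--\eqref{main:u} on $[0,t_1]$.

\textbf{Step 1: Energy and velocity.} The perimeter does not increase, so $\Lambda\le2L$ on $[0,t_1]$. Proposition~\ref{prop:second} gives \eqref{main:u}. Proposition~\ref{prop:third} gives
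\[
\frac{\dd}{\dd t}E_t+c\|\nabla^3u\|_{\Omega_t}^2\le CL^2\le\frac1{T^*}
\]
for small $c_*$, and integration gives \eqref{main:E}.

\textbf{Step 2: The radius.} Fix $0\le s\le t\le t_1$, put $\delta=t-s$, and let $\Phi_\sigma:\Gamma_s\to\Gamma_\sigma$ be the flow. Note that $L^2\delta\le c_*$. By Proposition~\ref{prop:second}, $|u|\le CL^2$ and $|e+i\omega|\le CL$ on the boundary. With \eqref{eq:flow} this yields
\[
\|\Phi_\sigma-\id\|_\infty+\|\Phi_\sigma'-\tau\|_\infty\le CL^2\delta\le\tfrac12\qquad(s\le\sigma\le t).
\]
In particular, composition with $\Phi_\sigma$ changes $L^2$-norms by at most a factor $2$. By \eqref{eq:Dkappa}, the change of curvature is
\[
q:=\kappa_t\circ\Phi_t-\kappa_s=\int_s^t(\omega'-\kappa e)\circ\Phi_\sigma\dd\sigma .
\]
The integral and \eqref{est:second} give $\|q\|_{\Gamma_s}\le CL^{1/2}\delta$. The definition of $q$ gives $\|q'\|_{\Gamma_s}\le C(E_t+E_s)^{1/2}\le CL^{1/2}$. So $\|q\|_\infty^2\le CL\delta$ by \eqref{eq:sup}. Lemma~\ref{lem:stable} now applies to $\Phi_t$ with $\eta\le C(L^2\delta)^{1/2}\le C(c_*\delta/T^*)^{1/2}$. For small $c_*$ it shows that
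\[
\Big|\frac1{r_t}-\frac1{r_s}\Big|\le\frac1{16}\Big(\frac{t-s}{T^*}\Big)^{1/2}.
\]
The case $s=0$ gives $r_t\le2$ on $[0,t_1]$. Multiplying by $r_tr_s\le4$, we obtain \eqref{main:r}.

\textbf{Step 3: Continuation.} The function $E_t$ is continuous on $[0,T)$. So is $r_t$: at any time $s$, dilate by $1/r_s$ and apply Lemma~\ref{lem:stable} to $\Phi_t$, which tends to the identity in $C^2$ as $t\to s$. Condition \eqref{eq:boot} holds for $t_1=0$. Whenever it holds, Steps 1 and 2 improve it to $r_t\ge\frac34$ and $E_t\le E_0+1$. Hence it holds for every $t_1<\min\{T,T^*\}$.
\end{proof}

\subsection{The estimates in their original form}\label{ssec:compare}

We return to general $\vartheta$ and $r_0$, and check that Theorem~\ref{thm:main} contains \cite[Theorem~1.1]{KNS} together with the bounds that it refers to. We only use $r_0\le P_0$ and $L\le P_0+P_0^4E_0$. Let $s,t<\min\{T,T^*\}$.

\emph{Time and radius.} We have $T^*\ge c(P_0,E_0)\vartheta r_0^{17}\ge c(P_0,E_0)\vartheta\min\{r_0^{17},r_0^{27}\}$, which is the time in \cite[Corollary~6.8]{KNS}. In \eqref{main:r} the exponent $1/2$ may be lowered to $1/3$. So $r_t\ge r_0/2$ and
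\[
|r_t-r_s|\le CL^{2/3}\Big(\frac{|t-s|}\vartheta\Big)^{1/3}\le\frac{C(P_0,E_0)}{r_0^8}\Big(\frac{|t-s|}\vartheta\Big)^{1/3}.
\]

\emph{Curvature.} By \eqref{main:E}, $E_t-E_0\le CL^2t/(\vartheta r_0^6)$, and $L^2\le2(P_0^2+P_0^8)(1+E_0^2)$. As $\arctan$ is concave on $[0,\infty)$,
\[
\arctan E_t\le\arctan E_0+\frac{E_t-E_0}{1+E_0^2}\le\arctan E_0+C\,\frac{P_0^{21}+1}{\vartheta r_0^{17}}\,t .
\]
For $t\le c(P_0,E_0)\vartheta r_0^{17}$ the right side is at most $\frac12(\arctan E_0+\frac\pi2)$. Taking tangents gives \cite[(6.9)]{KNS}.

\emph{Velocity.} From \eqref{main:E} and \eqref{main:u},
\[
\vartheta\int_0^t\|u\|_{H^3(\Omega_\sigma)}^2\dd\sigma\le\frac{C(P_0,E_0)}{r_0^3},\qquad
\vartheta\|u\|_{H^2(\Omega_t)}+\vartheta\|u\|_{L^\infty(\Omega_t)}\le\frac{C(P_0,E_0)}{r_0^2}.
\]
On this time interval these imply the three bounds of \cite[Lemma~6.2]{KNS}, which have the powers $r_0^{-10}$, $r_0^{-6}$ and $r_0^{-7}$.

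\begin{rema}
The statement in \cite{KNS} also names two intermediate inequalities, those of Lemma~4.4 and Theorem~5.3 there. We did not need them, but they follow as well. Both are scale invariant, so let $\vartheta=1/2$ and $r_t=1$, and put $U=\|\nabla u\|_\Omega$ and $H=\|\nabla^3u\|_\Omega$. They are then implied by
\[
M^2\le E+CU^2,\qquad\frac{\dd}{\dd t}E+cH^2\le C\big(U^2E^2+M^2+U^2\big).
\]
For the first, write $-\int_\Gamma p\omega'=\int_\Gamma p'\omega$ in \eqref{eq:M}. Then \eqref{est:rellich} gives $M^2\le C\|\nabla u\|_\Gamma(E^{1/2}+M+\|\nabla u\|_\Gamma)$. Now use $\|\nabla u\|_\Gamma^2\le CU(U+M)$ from \eqref{eq:trace}, and Young's inequality.

For the second, apply the standard inequality $\|w\|_{L^\infty(B_1)}^2\le C\|w\|_{L^2(B_1)}\|w\|_{H^2(B_1)}$, see \cite[Theorem~5.9]{AF}, to $h$ on the inner tangent discs. Together with \eqref{eq:trace} it gives $R\le C\big(U^2+M^2+MH+EU(U+M+H)\big)$. Proposition~\ref{prop:third} and Young's inequality conclude.
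\end{rema}

\end{document}
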